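# Narrow-band single-microwave-photon detection by photon-pair storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a microwave photon counter that converts each incoming photon into a pair of photons in a long-lived resonator. It adds one resonator to the transmon detector of Ref. [1], and its bandwidth can be tuned down to the kilohertz range and below. Resonator heating and independent qubit errors then cause dark counts only at second order. With component parameters taken from published experiments, we predict a power sensitivity at 7.7 GHz of $5.5\cdot10^{-24}\,\mathrm{W/\sqrt{Hz}}$ with an on-chip resonator and $1.7\cdot10^{-24}\,\mathrm{W/\sqrt{Hz}}$ with a three-dimensional cavity. The measured record is $2.4\cdot10^{-23}\,\mathrm{W/\sqrt{Hz}}$. We also prove two lower bounds that hold for arbitrary time-dependent control. By the first, ideal pair storage is within a factor 4.2 of any counter that waits in its ground state and uses resonators of the same quality. By the second, it outperforms every linear single-photon memory by a factor that diverges at low thermal occupation. The work is theoretical, and the gain applies to narrow-line sources.

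## I. Introduction

Single-microwave-photon detectors (SMPDs) measure weak incoherent signals without the vacuum noise of a linear amplifier. They have made it possible to detect individual electron spins [2] and to speed up axion searches [3]. Their figure of merit is the power sensitivity $S$, whose square sets the integration time of a background-limited measurement.

The most sensitive SMPDs use four-wave mixing (4WM) in a transmon [4,5]. Pallegoix *et al.* [1] reached $3\cdot10^{-23}\,\mathrm{W/\sqrt{Hz}}$ by narrowing the detection band to about 200 kHz, so that fewer thermal photons are counted. May *et al.* [6] then reached $2.4\cdot10^{-23}\,\mathrm{W/\sqrt{Hz}}$ by recording each photon on two qubits and working at 11.7 GHz. To our knowledge, this is the best value for itinerant photons. Further narrowing is limited by the loss of the input resonator in the first device, and by resonator loss and qubit decoherence in the second.

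Resonators with lifetimes above 1 ms on chip [7] and 25 ms in three dimensions [8] would allow a much narrower band. Storage resonators have already been used to count itinerant pulses [9] and localized photons [10]. Their drawback is their own thermal population. It was $7\cdot10^{-4}$ in Ref. [10], where it limited the experiment, whereas the occupation of an input line can be $10^{-4}$ [1] or $5\cdot10^{-6}$ [6].

Here we remove this obstacle by storing the signal photon as a pair, which a single heating event cannot imitate. The ingredients come from earlier work. The conversion is the two-photon exchange developed for cat qubits [11], whose reverse has been proposed for detecting photon pairs [12]. Photon multiplication has been studied as a broadband preamplifier [13]. Redundancy against false positives underlies Ref. [6], and separation in photon number is known to protect cavity readout [14]. Our contributions are the detector, its closed-form efficiency and dark count bound, and two limits, Eqs. (10) and (11), against which it can be judged.

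## II. Principle of operation

### A. Device design

We keep the transmon ($q$), the input or buffer resonator ($b$), and the waste resonator ($w$) of Ref. [1]. The buffer couples to the input line at rate $\kappa_{b,c}$ and has internal loss $\kappa_{b,i}$. We write $\kappa_b=\kappa_{b,c}+\kappa_{b,i}$ and $\eta_b=\kappa_{b,c}/\kappa_b$. The line carries $\bar n\ll1$ thermal photons per mode, and we assign the same occupation to the internal bath of the buffer.

The added element is a memory resonator ($m$), with energy decay rate $\kappa_m$ and thermal occupation $n_m\ll1$. The dispersive couplings of the three resonators to the transmon are $\chi_b$, $\chi_w$ and $\chi_m$, and the transmon anharmonicity is $A$. The memory sets the detection bandwidth, so the buffer can remain strongly overcoupled.

### B. Four-wave mixing

A pump of dimensionless amplitude $\xi$ at frequency $|2\omega_m-\omega_b|$ activates the interaction

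$$H/\hbar=g_2\,b\,m^{\dagger2}+\mathrm{h.c.}\tag{1}$$

The transmon stays in its ground state. A stored pair is coupled to the baths of the buffer at the rate (Appendix A)

$$\Gamma=\frac{8|g_2|^2}{\kappa_b}=\frac{|\xi|^2\chi_m^2\chi_b}{A\,\kappa_b}.\tag{2}$$

Its total decay rate is $K=\Gamma+2\kappa_m$. For $K\ll\kappa_b$, the buffer can be eliminated, leaving

$$\begin{aligned}\dot\rho={}&\sqrt{\eta_b\Gamma/2}\,\big[\beta m^{\dagger2}-\beta^*m^2,\rho\big]+\tfrac{\Gamma}{2}(1+\bar n)\mathcal D[m^2]\rho+\tfrac{\Gamma}{2}\bar n\,\mathcal D[m^{\dagger2}]\rho\\&+\kappa_m(1+n_m)\mathcal D[m]\rho+\kappa_mn_m\mathcal D[m^\dagger]\rho+\tfrac{\gamma_\phi}{2}\mathcal D[m^\dagger m]\rho .\end{aligned}\tag{3}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $\beta(t)$ is the signal amplitude, and $\gamma_\phi$ is the pure dephasing rate between $|0\rangle$ and $|2\rangle$.

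### C. Cyclic operation

A cycle has two steps. During integration, the pump is held constant for a time $T$.

During readout, which lasts $T_r$, the pump is off and the memory is emptied by three rounds of the ordinary SMPD sequence [1], with $m$ in place of $b$. Each round drives the process $m\,q^\dagger w^\dagger$, measures the qubit, and resets it. A round removes one photon, because the process stops once the qubit is excited. A count is registered only if at least two rounds find the qubit excited.

The cycle time is $T_c=T+T_r$. We denote by $r_k$ the probability of a count when the memory holds $k$ photons.

## III. Figures of merit

As in Refs. [1,6], we use

$$S=\hbar\omega_b\sqrt\alpha/\eta,\tag{4}$$

where the efficiency $\eta$ includes dead time and the dark count rate $\alpha$ includes thermal photons. The signal is a weak Lorentzian line of photon flux $\Phi$ and full width $\gamma$, so that $\langle\beta(t)\beta^*(t')\rangle=\Phi e^{-\gamma|t-t'|/2}$. The calibration tone of Ref. [1] corresponds to $\gamma=0$.

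### A. Detection efficiency

Let $\gamma_*=\gamma_\phi+\gamma/2$ and $\lambda=K/2+\gamma_*$. Up to relative corrections of order $\bar n$ and $n_m$, Appendix B gives

$$\eta=\frac{\eta_b r_2\,s}{T_c},\qquad s=\frac{2\Gamma}{\lambda}\left[\frac{1-e^{-KT}}{K}-\frac{e^{-\lambda T}-e^{-KT}}{K-\lambda}\right].\tag{5}$$

For a tone detuned by $\delta$, without dephasing, $s=\Gamma|1-e^{-(K/2-i\delta)T}|^2/(K^2/4+\delta^2)$. At $KT=4$, the full width of this response is $\kappa_d\simeq2\pi/T$. The bandwidth is therefore tuned through the pump amplitude and the timing.

### B. Dark count rate

Without signal, the mean photon number and the mean number of pairs at the end of integration are bounded, respectively, by

$$\nu=(\kappa_mn_m+2\Gamma\bar n)T_c,\qquad \mu=\frac{\Gamma\bar n+(2\kappa_mn_m+8\Gamma\bar n)\nu}{K-12\Gamma\bar n}.\tag{6}$$

These bounds hold for $4\Gamma\bar n\le\kappa_m$ and $KT_r\le2$, without truncating the photon number (Appendix B). For $r_2\ge1/3$, they give

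$$\alpha\le\frac{r_0+r_1\nu+r_2\mu}{T_c}.\tag{7}$$

The only first-order contribution is the term $\Gamma\bar n$, due to real thermal photons at the input. Every other contribution needs two rare events.

### C. Power sensitivity

Consider an ideal buffer and readout: $\eta_b=r_2=1$ and $r_0=r_1=T_r=0$. Choose $K=4\kappa_m+2.4\gamma_*$ and $T=4/K$. To leading order in the occupations, Appendix C shows that

$$S\le\hbar\omega_b\sqrt{(\bar n+n_m^2)\,(3.6\,\kappa_m+3\gamma_\phi+1.5\,\gamma)}.\tag{8}$$

The memory thus only needs to satisfy $n_m\lesssim\sqrt{\bar n}$. For the line of Ref. [1], this allows an occupation of order one percent.

### D. Limits for other detectors

We call a detector a *ground-state counter* if it stays in a single dark state until a photon or a heating event excites it. It may have any number of modes and levels, arbitrary time-dependent Markovian dynamics, and arbitrary processing after its first quantum jump. The class includes the detectors of Refs. [1,4–6] and the present one. It excludes heterodyne receivers and actively error-corrected memories.

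Appendix D proves the following bounds in the regime where excitations are rare. First, the source linewidth imposes

$$S\ge\hbar\omega_b\sqrt{\bar n\gamma/2}.\tag{9}$$

This is the Lorentzian form of a known quantum limit on power estimation [15].

**Lifetime bound.** Suppose that every excited state reachable before the first jump decays or is measured at a rate of at least $\kappa$, not counting re-emission into the input line. Then

$$S\ge\hbar\omega_b\sqrt{\bar n\kappa/4}.\tag{10}$$

**Heating bound.** Suppose in addition that the photon is stored in a passive linear network of resonators read by broadband counters, and that each resonator is heated at a rate of at least $\kappa n_m$. Then

$$S\ge S_1\equiv\hbar\omega_b\sqrt{\kappa\,\frac{n_m-\bar n}{\ln(n_m/\bar n)}}.\tag{11}$$

These bounds have three consequences.

1. In Ref. [1], $\kappa=\kappa_{b,i}=2.2\cdot10^5\,\mathrm s^{-1}$ and $\bar n\simeq10^{-4}$. By Eq. (10), no choice of buffer coupling, pump waveform or timing can take that scheme below $1.2\cdot10^{-23}\,\mathrm{W/\sqrt{Hz}}$.

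2. Let $n_m^2\ll\bar n$, $\gamma_\phi=0$ and $\kappa=\kappa_m$. Then Eq. (8) exceeds the larger of Eqs. (9) and (10) by at most a factor $\sqrt{14.4+3}<4.2$. For $\gamma\gg\kappa_m$, the factor is at most $\sqrt3$.

3. Let $\bar n=n_m^2$ and $\gamma_*=0$. Then, to leading order, $S_1^2/S^2\ge[7.2\,n_m\ln(1/n_m)]^{-1}$, which diverges as $n_m\to0$. No linear network of the same resonators can therefore stay within a constant factor of pair storage.

## IV. Predicted performance

### A. Device parameters

From Ref. [1] we take $T_1=70\,\mu$s, $T_2^*=20\,\mu$s, $\chi_b/2\pi=3.5$ MHz, $\chi_w/2\pi=16$ MHz, $\kappa_w/2\pi=1.75$ MHz, and the values of $\kappa_{b,i}$ and $\bar n$ given above. We use a typical anharmonicity $A/2\pi=240$ MHz. Setting $\kappa_b/2\pi=0.7$ MHz, within the demonstrated tuning range, gives $\eta_b=0.95$.

We take $n_m=3\cdot10^{-3}$. This is the occupation of a 5.1 GHz mode at 42 mK, the effective qubit temperature in Ref. [1].

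The memory has a participation $p=\chi_m/2A$ in the transmon, so it inherits a loss rate $p/T_1$. We treat the qubit pure dephasing, $1/T_\phi=4.3\cdot10^4\,\mathrm s^{-1}$, as slow frequency noise. The pair then dephases at the rate $2p/T_\phi$, and qubit heating adds $12\,\mathrm s^{-1}$. We consider two memories.

- **On-chip memory.** Lifetimes of 1.0–1.4 ms have been measured [7]. With $\chi_m/2\pi=2.5$ MHz, the inherited loss is $74\,\mathrm s^{-1}$ and the inherited dephasing is $460\,\mathrm s^{-1}$. We use $\kappa_m=1000\,\mathrm s^{-1}$ and $\gamma_\phi=500\,\mathrm s^{-1}$.

- **Three-dimensional cavity.** A lifetime of 25.6 ms has been measured [8]. With $\chi_m/2\pi=0.5$ MHz, the inherited rates are $15\,\mathrm s^{-1}$ and $100\,\mathrm s^{-1}$. We use $\kappa_m=60\,\mathrm s^{-1}$ and $\gamma_\phi=150\,\mathrm s^{-1}$.

Equation (2) gives $\Gamma/|\xi|^2=8.2\cdot10^5\,\mathrm s^{-1}$ and $3.3\cdot10^4\,\mathrm s^{-1}$, respectively. All pumps used below have $|\xi|^2\le0.012$, about three times the value implied by the largest bandwidth in Ref. [1].

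### B. Readout

We set the single-photon conversion rate in each readout round to $2\pi\times170$ kHz, as in one operating point of Ref. [1], and apply it for $5\,\mu$s. With the measured readout fidelity of 0.87, a photon is reported with probability at least

$$(1-e^{-5.3})\,e^{-5/70}\times0.87=0.806.$$

Squaring this and allowing 2% for memory loss gives $r_2\simeq0.63$. Three rounds, their resets and an initial qubit check fit in $T_r=25\,\mu$s.

Spurious qubit clicks have three primary sources:

- Each round has an error probability of $1.6\cdot10^{-4}$. This is the value measured in Ref. [1] for a window three times longer.
- The initial check misses a thermally excited qubit with probability $0.13\times8.5\cdot10^{-4}$.
- The memory is heated during readout with probability $\kappa_mn_mT_r\le7.5\cdot10^{-5}$.

Their total is below $\epsilon=7\cdot10^{-4}$.

A click can also be repeated, if the qubit decays just before its reset pulse and the verification then fails. For a $0.8\,\mu$s measurement, this has probability about $(0.8/70)\times0.13$, which we round up to $\epsilon'=2\cdot10^{-3}$. If the primary errors are independent,

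$$r_1\le\epsilon+\epsilon'=2.7\cdot10^{-3},\qquad r_0\le\epsilon(\epsilon+\epsilon')\le2\cdot10^{-6}.$$

### C. Sensitivity and dependence on linewidth

Table I evaluates Eqs. (4)–(7) with these parameters.

| Memory | $\omega_b/2\pi$ (GHz) | $\gamma$ (s⁻¹) | $\Gamma$ (s⁻¹) | $T$ (ms) | $\eta$ | $\alpha$ (s⁻¹) | $S$ | $S_1$ |
|---|---|---|---|---|---|---|---|---|
| On chip | 7.7 | 0 | 3000 | 0.8 | 0.23 | 0.062 | **5.5** | 4.7 |
| On chip | 7.7 | 800 | 3000 | 0.8 | 0.21 | 0.062 | **5.9** | 4.7 |
| On chip | 7.7 | 12000 | 8000 | 0.3 | 0.21 | 0.18 | **10** | 4.7 |
| On chip | 11.7 | 0 | 8000 | 0.4 | 0.32 | 0.020 | **3.5** | 5.3 |
| 3D cavity | 7.7 | 0 | 380 | 8 | 0.25 | 0.0071 | **1.7** | 1.2 |

*Table I. Predicted performance. $S$ and $S_1$ are in units of $10^{-24}\,\mathrm{W/\sqrt{Hz}}$, in which the measured values are 30 [1] and 24 [6]. The 11.7 GHz row uses $\bar n=5\cdot10^{-6}$ [6], and the other rows use $\bar n=10^{-4}$.*

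At the frequency and line occupation of Ref. [1], the prediction improves on the record by a factor 4.4 on chip and 14 with the cavity. These correspond to factors of about 19 and 190 in integration time. The second row uses the radiative linewidth of the spin measured in Ref. [1], and the third uses a line about 2 kHz wide.

Part of the gain comes from the long lifetime and part from the pair. To separate them, consider storing a single photon in the same on-chip memory, with $K=\Gamma+\kappa_m$, $KT=4$, and all other components perfect. Then

$$\alpha=\tfrac14(\bar n\Gamma+n_m\kappa_m)(1-e^{-4}),\qquad \eta=(1-e^{-2})^2\,\Gamma/K.$$

The best choice, $\Gamma\simeq8\kappa_m$, gives $7.4\cdot10^{-24}\,\mathrm{W/\sqrt{Hz}}$. This is worse than the first row, which includes the imperfections listed above. With the colder line of the fourth row, imperfect pair storage also falls below $S_1$, and so beats every linear network of such memories.

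### D. Limitations and margins

The advantage over the record disappears for source linewidths of order 10 kHz. Some restriction of this kind is unavoidable: at $\bar n=10^{-4}$, Eq. (9) forbids the sensitivity of the first row for any line wider than 3.7 kHz. The detector therefore suits sources of known frequency, and we claim no gain in scan rate.

The efficiency is lower than in Ref. [1], so the full gain requires an integration time $t\gg1/\alpha$. Including signal shot noise, the flux detected with unit signal-to-noise ratio is $(1+\sqrt{1+4\alpha t})/(2\eta t)$. At $t=1$ s, this is $4.6\,\mathrm s^{-1}$ for the first row and $7.6\,\mathrm s^{-1}$ for Ref. [1].

The parameters come from separate experiments, and we assume that they survive integration and pumping. The pump shifts the pair frequency by $2\chi_m|\xi|^2$, so its power should be stable to a few parts in $10^4$.

Finally, the model omits correlated errors, such as quasiparticle bursts or pump-induced pair creation. These would add to $\alpha$. An extra $0.1\,\mathrm s^{-1}$ would raise the first and last rows to $8.8\cdot10^{-24}$ and $6.8\cdot10^{-24}\,\mathrm{W/\sqrt{Hz}}$. Both remain better than the record for extra rates up to $1.1\,\mathrm s^{-1}$.

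## V. Conclusion

Pair storage lets an SMPD use a millisecond resonator without inheriting its thermal population at first order. For a monochromatic signal, the predicted sensitivity is 4 to 14 times better than the best measured value. With an ideal buffer and readout and no dephasing, the scheme is optimal among ground-state counters up to a constant factor. An experimental test remains to be done, and its main unknown is the rate of correlated two-click errors.

## Appendix A: Conversion rate

In the displaced frame of the pump, the quartic term of the junction is

$$-\frac{E_J}{24}\left[\varphi_q(q+\xi e^{-i\omega_pt})+\varphi_bb+\varphi_mm+\varphi_ww+\mathrm{h.c.}\right]^4,$$

where the $\varphi_j$ are zero-point phase fluctuations. It gives $\hbar\chi_j=E_J\varphi_q^2\varphi_j^2$ and $\hbar A=E_J\varphi_q^4/2$. Hence $p=\varphi_m^2/\varphi_q^2=\chi_m/2A$.

The monomial $\xi b\,m^{\dagger2}$ occurs 12 times, with $\xi$ replaced by $\xi^*$ if $\omega_b>2\omega_m$. Therefore

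$$|g_2|=\frac{E_J}{2\hbar}|\xi|\varphi_q\varphi_b\varphi_m^2=\frac{|\xi|\chi_m}{2}\sqrt{\frac{\chi_b}{2A}}.$$

When $\kappa_b$ greatly exceeds the memory rates and Kerr shifts, the buffer follows its inputs:

$$b\simeq\frac{2}{\kappa_b}\left(-ig_2^*m^2+\sqrt{\kappa_{b,c}}\,b_{\rm in}+\sqrt{\kappa_{b,i}}\,b_{\rm loss}\right).$$

The operator $m^2$ is then coupled to the two baths at the total rate $4|g_2|^2/\kappa_b$ [11], of which a fraction $\eta_b$ belongs to the line. Since $\langle0|m^2|2\rangle=\sqrt2$, this gives Eqs. (2) and (3). The Kerr and Stark shifts of the $0$–$2$ transition are absorbed into the pump frequency. They are diagonal in photon number and do not affect the population equations below.

## Appendix B: Efficiency and dark counts

**Efficiency.** To first order in $\Phi$ and zeroth order in the occupations, Eq. (3) gives

$$\dot\rho_{20}=-(K/2+\gamma_\phi)\rho_{20}+\sqrt{\eta_b\Gamma}\,\beta,\qquad \dot\rho_{22}=-K\rho_{22}+2\sqrt{\eta_b\Gamma}\,\mathrm{Re}(\beta^*\rho_{20}).$$

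Integrating from the vacuum and averaging over the signal yields $\rho_{22}(T)=\eta_b\Phi s$, with

$$s=\Gamma\int_0^T\!\!\int_0^Te^{-K(\tau+\tau')/2-\gamma_*|\tau-\tau'|}\,d\tau\,d\tau'.\tag{B1}$$

Evaluating the integral gives Eq. (5). We neglect the small positive contribution of pairs that lose a photon and are still counted.

**Dark counts.** For $\beta=0$, the photon number $n$ follows a classical jump process with these rates:

| Transition | Rate |
|---|---|
| $n\to n-1$ | $\kappa_m(1+n_m)\,n$ |
| $n\to n+1$ | $\kappa_mn_m\,(n+1)$ |
| $n\to n-2$ | $\Gamma(1+\bar n)\binom n2$ |
| $n\to n+2$ | $\Gamma\bar n\binom{n+2}2$ |

Let $M_1=\langle n\rangle$ and $M_2=\langle\binom n2\rangle$. The four jumps change $\binom n2$ by $-(n-1)$, $n$, $-(2n-3)$ and $2n+1$, respectively. Using

$$\tbinom{n+2}2(2n+1)-\tbinom n2(2n-3)=12\tbinom n2+8n+1,$$

we obtain the exact equations

$$\dot M_1=-(\kappa_m-4\Gamma\bar n)M_1-2\Gamma M_2+\kappa_mn_m+2\Gamma\bar n,$$

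$$\dot M_2=-2\kappa_mM_2+2\kappa_mn_mM_1-\Gamma\big\langle\tbinom n2(2n-3)\big\rangle+\Gamma\bar n(12M_2+8M_1+1).$$

We take each readout to remove the photons present when it starts. Heating during readout then leaves $M_1(0)\le\kappa_mn_mT_r$ and $M_2(0)\le(\kappa_mn_mT_r)^2$. The latter is at most $\mu$ when $KT_r\le2$.

For $4\Gamma\bar n\le\kappa_m$, the first equation gives $M_1\le\nu$ throughout integration. Since $\binom n2(2n-3)\ge\binom n2$, the second gives

$$\dot M_2\le-(K-12\Gamma\bar n)(M_2-\mu),$$

so $M_2\le\mu$.

If $r_2\ge1/3$, then $r_n\le r_2\binom n2$ for every $n\ge2$. The count probability per cycle is therefore at most $r_0+r_1M_1+r_2M_2$, which proves Eq. (7).

## Appendix C: Choice of operating point

Set $K=4\kappa_m+2.4\gamma_*$, $T=4/K$, $\theta=2.4\gamma_*/K\in[0,1]$ and $Z=1-e^{-2}$. Then $\Gamma=K(1+\theta)/2\ge2\kappa_m$ and $\kappa_mT\le1$.

To leading order, Eq. (7) becomes

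$$\alpha\le\tfrac14\left(\Gamma\bar n+2\kappa_m^2Tn_m^2\right)\le\tfrac14\Gamma(\bar n+n_m^2).$$

In Eq. (B1), substitute $u=K\tau/2$. This gives

$$\eta=\frac{\Gamma Z^2}{K}\left\langle e^{-2\gamma_*|u-u'|/K}\right\rangle,$$

where $u$ and $u'$ are independent with density $e^{-u}/Z$ on $[0,2]$. Their mean separation is

$$\langle|u-u'|\rangle=\frac{2}{Z^2}\int_0^2(1-e^{-u})(e^{-u}-e^{-2})\,du=0.589<0.6.$$

By Jensen's inequality, $\eta^2\ge(\Gamma Z^2/K)^2e^{-\theta}$. Hence

$$\frac{\alpha}{\eta^2}\le(\bar n+n_m^2)\,\frac{K}{4Z^4}\,\frac{2e^\theta}{1+\theta}.$$

The last factor is convex on $[0,1]$, so it is at most $2(1-\theta)+e\theta$. With $4Z^4=2.236$,

$$\frac{\alpha}{\eta^2}\le(\bar n+n_m^2)\,\frac{8\kappa_m+2.4e\,\gamma_*}{4Z^4}\le(\bar n+n_m^2)(3.6\kappa_m+3\gamma_*),$$

which is Eq. (8).

## Appendix D: Proof of the lower bounds

### D1: Model

We work to first order in the signal flux, the line occupation and the heating rates. Each excitation is then processed separately and produces at most one count.

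The detector starts in its dark state and is observed on $[0,\mathcal T]$. Before the first quantum jump, its excited-state amplitude vector obeys

$$\dot\psi=-\left(iH+\tfrac12ll^\dagger+\tfrac12D\right)\psi+l\beta,\qquad\psi(0)=0.\tag{D1}$$

The Hermitian matrix $H(t)$, the line coupling vector $l(t)$ and the dimension are arbitrary. The matrix $D(t)=\sum_jJ_j^\dagger J_j$ collects all other irreversible channels, including loss, dephasing and measurement. The lifetime hypothesis is $D(t)\ge\kappa$.

Equation (D1) implies the energy balance

$$\frac{d}{dt}\|\psi\|^2=|\beta|^2-|\beta-l^\dagger\psi|^2-\psi^\dagger D\psi.\tag{D2}$$

A count requires at least one jump. Whatever processing follows, the probability that the first jump occurs in $dt$ and leads to a count is $\psi^\dagger W\psi\,dt$, for some $0\le W(t)\le D(t)$.

Decompose $W(t)=\sum_kv_k(t)v_k(t)^\dagger$. Label the terms by $x=(t_x,k)$, and write $\sum_x$ for $\int dt_x\sum_k$. With $U$ the propagator of Eq. (D1), define

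$$f_x(t)=v_x^\dagger U(t_x,t)\,l(t)\quad\text{for }t\le t_x,$$

and $f_x(t)=0$ for $t>t_x$. The amplitude of outcome $x$ is $\int f_x\beta\,dt$. By Eq. (D2),

$$\sum_x\Big|\int f_x\beta\,dt\Big|^2\le\int|\beta|^2dt\quad\text{for every }\beta.\tag{D3}$$

Let $s_x=\langle|\int f_x\beta\,dt|^2\rangle$ for a signal of unit flux. The thermal field has correlation $\bar n\,\delta(t-t')$, so

$$\eta\mathcal T=\sum_xs_x,\qquad\alpha\mathcal T\ge\bar n\sum_x\|f_x\|^2.$$

The Cauchy–Schwarz inequality then gives

$$\frac{\eta^2}{\alpha}\le\frac1{\bar n\mathcal T}\sum_x\frac{s_x^2}{\|f_x\|^2}.\tag{D4}$$

### D2: Source linewidth

Let $C$ be the operator with kernel $e^{-\gamma|t-t'|/2}$ on $[0,\mathcal T]$. Then $s_x=\langle f_x,Cf_x\rangle\le\|f_x\|\,\|Cf_x\|$. Applying Eq. (D3) to each eigenfunction of $C$ gives

$$\sum_x\|Cf_x\|^2\le\operatorname{Tr}C^2\le2\mathcal T/\gamma.$$

Equation (D4) then yields Eq. (9).

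### D3: Lifetime bound

The efficiency for any stationary spectrum is an average of efficiencies for tones. It therefore suffices to treat a tone, with $|\beta|=1$.

For $t\le t_x$, define $G_x(t)=\int_0^tf_x\beta\,dt'$. With norms taken on $[0,t_x]$,

$$s_x=|G_x(t_x)|^2=2\,\mathrm{Re}\int_0^{t_x}G_x^*f_x\beta\,dt\le2\|G_x\|\,\|f_x\|.$$

Now $G_x(t)=v_x^\dagger U(t_x,t)\psi(t)$, which is the amplitude of outcome $x$ when the tone is switched off at time $t$. Applying Eq. (D2) with $\beta=0$ after that time gives

$$\sum_{x:\,t_x\ge t}|G_x(t)|^2\le\|\psi(t)\|^2.$$

Consequently,

$$\sum_x\frac{s_x^2}{\|f_x\|^2}\le4\sum_x\|G_x\|^2\le4\int_0^{\mathcal T}\|\psi\|^2dt.$$

Integrating Eq. (D2) with $D\ge\kappa$ gives $\kappa\int_0^{\mathcal T}\|\psi\|^2dt\le\mathcal T$. Equation (D4) becomes $\eta^2/\alpha\le4/(\bar n\kappa)$, which is Eq. (10).

### D4: Heating bound

In a linear network, the components of $\psi$ are the one-photon states of the resonators. Heating prepares each of them at a rate of at least $\kappa n_m$.

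Put $y(t)=U(t_x,t)^\dagger v_x$. Summed over resonators, heating contributes at least $\kappa n_m\int_0^{t_x}\|y\|^2dt$ to outcome $x$. The adjoint of Eq. (D1) gives

$$\frac d{dt}\|y\|^2=|f_x|^2+y^\dagger Dy\ge|f_x|^2+\kappa\|y\|^2,$$

and hence

$$\|y(t)\|^2\ge\int_0^te^{\kappa(t-t')}|f_x(t')|^2dt'.$$

Integrating over $t$ and adding the line photons, the total background $B_x$ of outcome $x$ satisfies

$$B_x\ge\int_0^{t_x}|f_x(t)|^2\left[\bar n+n_m\left(e^{\kappa(t_x-t)}-1\right)\right]dt.$$

Applying the Cauchy–Schwarz inequality with this weight,

$$s_x\le\Big(\int|f_x|\,dt\Big)^2\le B_x\int_0^\infty\frac{d\tau}{\bar n+n_m(e^{\kappa\tau}-1)}=B_x\,\frac{\ln(n_m/\bar n)}{\kappa(n_m-\bar n)}.$$

Summing over $x$ gives $\alpha/\eta\ge\kappa(n_m-\bar n)/\ln(n_m/\bar n)$. Since $\eta\le1$, Eq. (11) follows.
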